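\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Norm attaining bilinear forms on C$^*$-algebras]{On the denseness of norm attaining bilinear forms on arbitrary C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B04, 46L05; Secondary 46B20, 46G25.}
\keywords{Bishop--Phelps theorem; norm attaining bilinear form; C$^*$-algebra; compact projection}

\begin{abstract} We prove that every bounded bilinear form on the product of two C$^*$-algebras is a norm limit of norm attaining bilinear forms. The algebras need not be unital, separable or nuclear. The same holds for $2$-homogeneous polynomials on any C$^*$-algebra, and for operators from any C$^*$-algebra into the predual of a von Neumann algebra. We also show that the Bishop--Phelps--Bollob\'as property for bilinear forms, which commutative C$^*$-algebras enjoy, fails in the non-commutative setting.
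\end{abstract}

\maketitle

\section{Introduction}

A bounded bilinear form $V$ on the product of two Banach spaces \emph{attains its norm} if $|V(x,y)|=\|V\|$ for some $x$ and $y$ in the closed unit balls. R.M. Aron, C. Finet and E. Werner asked in \cite{AFW} whether the Bishop--Phelps theorem \cite{BP} extends to such forms, and proved that it does on spaces with the Radon--Nikod\'ym property. The general answer is negative \cite{AAP}, even for $L_1[0,1]$ \cite{Choi}. What survives in every Banach space is a weaker statement, in which the norm is attained in the bidual (see \cite{AGM}, and \cite{Falco} for polynomials of higher degree).\smallskip

Commutative C$^*$-algebras behave well. W. Schachermayer showed that weakly compact operators on $C(K)$ are limits of norm attaining ones \cite{Sch}. J. Alaminos, Y.S. Choi, S.G. Kim and R. Pay\'a obtained the denseness of norm attaining bilinear forms on $C_0(L)$ \cite{ACKP}, and S.K. Kim, H.J. Lee and M. Mart\'in later established the Bishop--Phelps--Bollob\'as property for bilinear forms on complex $C_0(L_1)\times C_0(L_2)$ \cite{KLM}. The non-commutative problem was taken up by Alaminos, Pay\'a and A.R. Villena in \cite{APV}. They found a sufficient condition for denseness, which is fulfilled, for instance, by the group C$^*$-algebras of compact groups. To the best of our knowledge, the case of a general C$^*$-algebra has remained open.\smallskip

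Our purpose is to settle this problem. We prove that the norm attaining bilinear forms on $A\times B$ are dense for all C$^*$-algebras $A$ and $B$, and that the norm attaining $2$-homogeneous polynomials on $A$ are dense as well (Theorem \ref{t main}). It follows that norm attaining operators from a C$^*$-algebra into any von Neumann predual are dense (Corollary \ref{c predual}). On the other hand, the theorem of Kim, Lee and Mart\'in does not extend to the pair $(c_0(M_2),c_0)$ (Proposition \ref{p BPB}).\smallskip

We start from an idea which J. Becerra-Guerrero, M. Cueto-Avellaneda, F.J. Fern\'andez-Polo and A.M. Peralta employed in their work on the Mazur--Ulam property \cite{BCFP}. A face of the bidual ball which is associated with a compact tripotent can be reached from inside the original space by means of the elements $2a-a^{[2]}+P_0(a)(b)$ (see \cite[Lemma 3.5 and Theorem 3.6]{BCFP}, and the earlier \cite[Lemma 16]{MO} for compact projections). In section \ref{sec:2} we use these elements to enlarge compact projections, and we reduce the problem to finding a nearby form which is maximal on the face of a compact projection $q$.\smallskip

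In the commutative case one finds such a form by discarding what lies outside $q$. This is not possible in general, since the off-diagonal corners need not be small: on $B(H)$ the operator $x\mapsto (1-q)x\xi$ has norm $\|\xi\|$ for every $q\neq 1$. We argue by duality instead. If there is no suitable form, we get many small perturbations of $q$ which, added up, would increase the value of the form. In section \ref{sec:3} we assemble them into a single contraction by a random product. This product replaces the exponential in the classical proof that the norm of a unital Banach algebra is strongly subdifferentiable at the unit (cf. \cite{AOPR}). The main difficulty is that the off-diagonal corners can be added only when they are spread over many orthogonal projections. In section \ref{sec:4} we arrange this by averaging along an increasing sequence of compact projections.

\section{Background on compact projections and quadratic forms}\label{sec:2}

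All spaces are complex, and $\BB_X$ is the closed unit ball of $X$. The letter $C$ denotes absolute constants, which may change from line to line. Let $A$ be a non-zero C$^*$-algebra, and let $M=A^{**}$ act on the Hilbert space $H$ of the universal representation. For a projection $q\in M$ and $x\in M$ we put
$$\Theta_q(x)=x-(1-q)x(1-q),\qquad x^{(q)}=\Theta_q(x)-q.$$
Then $\|\Theta_q\|\leq 2$, and $x^{(q)}=\Theta_q(x^{(p)})$ whenever $q\leq p$. If $\|x\|\leq 1$ and $x'=x^{(q)}$, then $qx'=qx-q$ and $x'q=xq-q$, so
\begin{equation}\label{eq squares}
(qx')(qx')^*\leq -2\re(qx'q),\qquad (x'q)^*(x'q)\leq -2\re (qx'q).
\end{equation}

A projection $q\in M$ is \emph{compact} if it is closed and $aq=q$ for some positive $a\in\BB_A$ (see \cite{AP}). For every positive $a\in \BB_A$ the spectral projection $\chi_{[1/2,1]}(a)$ is compact. The next lemma uses the elements of \cite{BCFP} mentioned above.

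\begin{lemma}\label{l enlarge} Let $q\in M$ be a compact projection, let $\mu\in A^*$ be positive, and let $\varepsilon>0$. Then there is a compact projection $p\geq q$ with $\mu(1-p)<\varepsilon$.
\end{lemma}

\begin{proof} Take a positive $a\in\BB_A$ with $aq=q$, and an approximate unit $(e_\lambda)$ of $A$. The elements
$$a_\lambda=2a-a^2+(1-a)e_\lambda(1-a)=1-(1-a)(1-e_\lambda)(1-a)$$
are positive contractions in $A$, they satisfy $a_\lambda q=q$, and $\mu(1-a_\lambda)\to0$. The projection $p=\chi_{[1/2,1]}(a_\lambda)$ dominates $q$, and $1-p\leq 2(1-a_\lambda)$.
\end{proof}

We treat polynomials and bilinear forms at the same time. Fix central projections $\kappa_1,\kappa_2\in M$ in one of the following two ways:
\begin{enumerate}
\item[(P)] $\kappa_1=\kappa_2=1$;
\item[(B)] $A=A_1\oplus A_2$, with $A_1,A_2\neq\{0\}$, and $\kappa_i$ is the unit of $A_i^{**}$.
\end{enumerate}
By a \emph{quadratic form} on $A$, or on $M$, we mean a function $Q(x)=V(\kappa_1x,\kappa_2x)$, where $V$ is a bounded bilinear form. Its norm is the supremum of $|Q|$ on the unit ball. In case (P) the quadratic forms on $A$ are the continuous $2$-homogeneous polynomials. In case (B) they are, isometrically, the bounded bilinear forms on $A_1\times A_2$. In both cases $V$ can be chosen with $\|V\|\leq2\|Q\|$. We write $\QQ$ for the space of all quadratic forms on $M$.

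\begin{theorem}\label{t Haagerup}\cite{Haa85} For every bounded bilinear form $V$ on the product of two C$^*$-algebras there are states $\varphi_1,\varphi_2$ on the first and $\varphi_3,\varphi_4$ on the second such that
$$|V(x,y)|\leq\|V\|\,\big(\varphi_1(x^*x)+\varphi_2(xx^*)\big)^{1/2}\big(\varphi_3(y^*y)+\varphi_4(yy^*)\big)^{1/2}.$$
\end{theorem}

Let $Q$ be a norm-one quadratic form on $A$. Let $\varphi=\langle\,\cdot\,\xi,\xi\rangle$, $\xi\in H$, be the sum of the four states of an associated form $V$ with $\|V\|\leq 2$. Define a linear map $j:M\to H\oplus\overline H$ by $j(x)=(x\xi,\overline{x^*\xi})$. By Theorem \ref{t Haagerup} there is a bilinear form $W$ on this Hilbert space such that
\begin{equation}\label{eq extension}
Q(x)=W(j(\kappa_1x),j(\kappa_2x)),\qquad \|W\|\leq2,\quad \varphi(1)=4.
\end{equation}
This formula defines the \emph{canonical extension} of $Q$ to $M$, still denoted by $Q$. By Kaplansky's density theorem it has norm one, and it is the only extension which is strong$^*$ continuous on bounded sets.\smallskip

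We call a compact projection $q$ \emph{admissible} if $\kappa_1q\neq0$ and $\kappa_2q\neq0$. Such projections clearly exist. For each of them we set
$$N(q)=\{R\in\QQ: R(q)=\|R\|\}.$$

\begin{lemma}\label{l transfer} If $R\in N(q)$, then $R|_A$ attains its norm.
\end{lemma}

\begin{proof} Take a positive $a\in\BB_A$ with $aq=q$. Since $a-q\in(1-q)M(1-q)$, we have $\|q+\zeta(a-q)\|\leq1$ for $|\zeta|\leq1$. By the maximum modulus principle, $R(q+\zeta(a-q))$ does not depend on $\zeta$. Hence $R(a)=\|R\|\geq\|R|_A\|$.
\end{proof}

A \emph{weighted family} is a family $(x_s)$ indexed by a finite set carrying a measure $\nu$ with positive atoms. Its total mass may be very large. We usually omit the index under the integral sign.

\begin{lemma}\label{l separation} Let $q$ be admissible, and suppose that $Q\in\QQ$ satisfies $\operatorname{dist}(Q,N(q))>\varepsilon>0$. Then there is a weighted family $(x_s)$ in $\BB_M$ such that
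\begin{equation}\label{eq tangent}
\re\int(Q(x)-Q(q))\,d\nu>\varepsilon,\qquad \Big|\int(R(x)-R(q))\,d\nu\Big|\leq\|R\|\quad(R\in\QQ),
\end{equation}
and, for an absolute constant $K_0$ and the projective tensor norm $\|\cdot\|_\pi$,
\begin{equation}\label{eq bounds}
\Big\|\int x^{(q)}\,d\nu\Big\|\leq K_0,\qquad \Big\|\int\kappa_1x^{(q)}\otimes\kappa_2x^{(q)}\,d\nu\Big\|_\pi\leq K_0.
\end{equation}
\end{lemma}

\begin{proof} The space $\QQ$ is the dual of the closed linear span $Z$ of the evaluations $\delta_x$. (This span is a symmetric projective tensor product in case (P), and a projective tensor product in case (B).) The cone $N(q)$ consists of those $R$ with $\re R(\delta_x-\delta_q)\leq0$ for all $x\in\BB_M$. Separating $Q$ from the weak$^*$ closed convex set $N(q)+\varepsilon\BB_{\QQ}$, we get a norm-one $z\in Z$ with $\re Q(z)>\varepsilon$ and $\re R(z)\leq0$ for all $R\in N(q)$. By the bipolar theorem, $z$ is a limit of positive linear combinations of elements $\delta_x-\delta_q$ with $x\in\BB_M$. This gives \eqref{eq tangent}.\smallskip

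Write $x_i=\kappa_ix$, $q_i=\kappa_iq$ and $x_i'=\kappa_ix^{(q)}$. By \eqref{eq tangent}, the tensor
$$z_0=\int(x_1\otimes x_2-q_1\otimes q_2)\,d\nu$$
has projective norm at most one. Fix a state $f$ with $f(q_1)=1$, and put $h=f(x_1)-1$. We claim that
\begin{equation}\label{eq claim}
\hbox{if }\Big|\int h\,d\nu\Big|\leq k\hbox{ and }\int|h|^2d\nu\leq k,\hbox{ then }L:=\Big\|\int x_2'\,d\nu\Big\|\leq 2+k+2\sqrt{2kL},
\end{equation}
so that $L$ is bounded in terms of $k$. Indeed, applying $f\otimes\Theta_q$ to $z_0$ we get $\|\int(hq_2+x_2'+hx_2')\,d\nu\|\leq2$. Moreover $x_2'=qx_2'+(1-q)x_2'q$. By \eqref{eq squares} and the Cauchy--Schwarz inequality, both $\int h\,qx_2'\,d\nu$ and $\int h\,x_2'q\,d\nu$ have norm at most $\sqrt{2kL}$. This proves the claim.\smallskip

In case (P) we may change the sign of each $x$, without affecting \eqref{eq tangent}, so that $\re f(x)\geq0$. Then $|h|^2\leq1-\re f(x)^2$ and $2h+h^2=f(x)^2-1$. Since $|\int(f(x)^2-1)\,d\nu|\leq1$, the claim applies with $k=1$.\smallskip

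In case (B) we may replace each $x$ with $\zeta x_1+\overline\zeta x_2$, $|\zeta|=1$, so that $f(x_1)\geq0$. Let $g$ be a state with $g(q_2)=1$. Then $|h|^2\leq|h|\leq1-f(x_1)\re g(x_2)$, and the last function has integral at most one. So the claim applies with $k=1$. The function $h'=g(x_2)-1=g(x_2')$ now satisfies $|\int h'd\nu|\leq L$ and $|h'|^2\leq-2\re h'$. Hence the claim, with the indices interchanged, bounds $\int x_1'\,d\nu$ too.\smallskip

We have proved the first inequality in \eqref{eq bounds}. The second follows from
$$\int x_1'\otimes x_2'\,d\nu=(\Theta_q\otimes\Theta_q)(z_0)-\Big(\int x_1'\,d\nu\Big)\otimes q_2-q_1\otimes\int x_2'\,d\nu.\qedhere$$
\end{proof}

\section{Random products of contractions}\label{sec:3}

In this section we fix a projection $q\in M$ and a normal positive functional $f$ on $M$ with $f=f(q\cdot q)$ and $\|f\|\leq4$. We write $x'=x^{(q)}$ and $E=qM(1-q)$. Given a positive functional $\omega$ on $M$, not necessarily normal, and a row $r=(r_1,\dots,r_n)$ of elements of $M$, we put
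$$\|r\|_f^2=f(rr^*)=\sum_if(r_ir_i^*),\qquad |r|_\omega^2=\sum_i\omega(r_i^*r_i).$$
Multiplication on the right by a contractive matrix does not increase $\|\cdot\|_f$, and multiplication on the left by a contraction does not increase $|\cdot|_\omega$.\smallskip

Let $H_f$ and $H_\omega$ be the Hilbert spaces obtained from $E$ with these two seminorms. Let $\mathcal G$ be the closure of $\{(b,b):b\in E\}$ in $H_f\oplus H_\omega$. For $v\in H_f$, denote by $(\Lambda_\omega v,\Lambda_\omega^\circ v)$ the orthogonal projection of $(v,0)$ onto $\mathcal G^\perp$. Then $\Lambda_\omega$ is a linear contraction on $H_f$. It commutes with the central projections of $M$, because they act as orthogonal projections leaving $\mathcal G$ invariant. For $x\in E$ we have
\begin{equation}\label{eq G}
G_\omega(x):=\inf_{b\in E}\big(\|x-b\|_f^2+|b|_\omega^2\big)=\|\Lambda_\omega x\|^2+\|\Lambda_\omega^\circ x\|^2,\quad\hbox{and so}\quad\|\Lambda_\omega x\|\leq|x|_\omega.
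\end{equation}

The first lemma splits a family in $E$ into a part with a small column square function and a remainder described by a single operator $\Lambda_\omega$. The choice of scale is the usual pigeonhole argument from regularity lemmas.

\begin{lemma}\label{l splitting} Let $(\beta_s)$ be a weighted family in $E$ with $\int\|\beta\|_f^2\,d\nu\leq k$, and let $0<\eta<1$. Then there are a positive functional $\omega$ with $\|\omega\|\leq2^{k/\eta}$, elements $b_s\in E$ and numbers $\epsilon_s\geq0$ such that:
\begin{enumerate}[$(a)$]
\item $\|\int b^*b\,d\nu\|\leq2\eta$ and $\int|b|_\omega^2\,d\nu\leq2\eta$;
\item $\int\|\beta-b-\Lambda_\omega\beta\|^2\,d\nu\leq2\eta$, the norm being that of $H_f$;
\item $\int\epsilon^2d\nu\leq8\eta$, and $|f((\beta_s-b_s)c^*)|\leq\epsilon_s(\|c\|_f^2+|c|_\omega^2)^{1/2}$ for all $s$ and all $c\in E$.
\end{enumerate}
\end{lemma}

\begin{proof} For $m>0$ let
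$$g(m)=\inf_{(b_s)\subset E}\Big(\int\|\beta-b\|_f^2\,d\nu+m\Big\|\int b^*b\,d\nu\Big\|\Big).$$
The function $g$ is non-decreasing, with values in $[0,k]$. Hence there is an integer $l$ with $0\leq l\leq k/\eta$ such that $m=2^l$ satisfies $g(2m)\leq g(m)+\eta$.\smallskip

The expression $\int(\|\beta-b\|_f^2+|b|_\omega^2)\,d\nu$ is convex in $(b_s)$. It is affine and weak$^*$ continuous in $\omega$ on the weak$^*$ compact convex set of positive functionals of norm at most $m$. By the minimax theorem \cite{Fan}, some $\omega$ in this set satisfies $\int G_\omega(\beta)\,d\nu=g(m)$. Choose $(b_s)$ such that
$$\int\|\beta-b\|_f^2\,d\nu+2m\Big\|\int b^*b\,d\nu\Big\|\leq g(2m)+\eta\leq g(m)+2\eta.$$
Comparing with the definition of $g(m)$, we get $m\|\int b^*b\,d\nu\|\leq2\eta$, which gives $(a)$.\smallskip

The vector $v_s=(\beta_s-b_s,-b_s)-(\Lambda_\omega\beta_s,\Lambda_\omega^\circ\beta_s)$ belongs to $\mathcal G$. By Pythagoras' theorem,
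$$\int\|v\|^2d\nu=\int\big(\|\beta-b\|_f^2+|b|_\omega^2-G_\omega(\beta)\big)\,d\nu\leq2\eta,$$
and $(b)$ follows. Finally, for $c\in E$ we have $f((\beta_s-b_s)c^*)-\omega(c^*b_s)=\langle v_s,(c,c)\rangle$. Thus $(c)$ holds with $\epsilon_s=\|v_s\|+|b_s|_\omega$.
\end{proof}

The next lemma is a standard consequence of the Powers--St{\o}rmer inequality, in the spirit of Uhlmann's theorem \cite{Uhl}.

\begin{lemma}\label{l PS} Let $r$ be a finite row in $M$, and let $y,z\in M$ satisfy $yy^*-rr^*=z+z^*$. Then there is a contractive column $U$ with entries in $M$ such that $\|rU-y\|_f^2\leq4\|z\|_f$.
\end{lemma}

\begin{proof} We work in Haagerup's space $L_2(M)$ (see \cite{Terp}). Let $h$ be the square root of the density of $f$, so that $\|x\|_f=\|hx\|_2$ and $\|h\|_2\leq2$. Consider the polar decompositions $hr=k_1v_1$ and $hy=k_2v_2$, where $k_1=(hrr^*h)^{1/2}$ and $k_2=(hyy^*h)^{1/2}$. Put $U=v_1^*v_2$. The Powers--St{\o}rmer inequality \cite[Lemma 2.9]{Haa75} states that $\|k_1-k_2\|_2^2\leq\|k_1^2-k_2^2\|_1$. Therefore
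$$\|rU-y\|_f^2=\|(k_1-k_2)v_2\|_2^2\leq\|h(z+z^*)h\|_1\leq2\|hz\|_2\|h\|_2.\qedhere$$
\end{proof}

Let $\HH$ be the Hilbert space obtained from $M$ with the seminorm $|x|^2=f(xx^*+x^*x)$. The corner $(1-q)M(1-q)$ is null in $\HH$, and the other three corners are mutually orthogonal. The closure of $E$ is $H_f$, and the involution is a conjugate linear isometry between the closures of $E$ and $E^*=(1-q)Mq$.\smallskip

We can now build the random contraction. The bound $2K_0$ below is the one that arises in section \ref{sec:4}. No constant depends on the total mass of $\nu$.

\begin{proposition}\label{p random} Let $(x_s)$ be a weighted family in $\BB_M$ with $\|\int x'd\nu\|\leq2K_0$, and let $0<t,\eta<1$. Then there exist a linear contraction $\Lambda$ on $\HH$ which commutes with the central projections of $M$, a positive functional $\omega$ with $\|\omega\|\leq2^{C/\eta}$, and random elements $X\in\BB_M$ and $\Sigma\in\HH$ on a finite probability space, such that:
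\begin{enumerate}[$(a)$]
\item $|\Lambda x|^2\leq2\|x\|^2\omega(p)+2f(xex^*+x^*ex)$ for all $x\in M$ and all projections $p,e$ with $p+e=1-q$;
\item $\|\EE(qXq)-q-t\int qx'q\,d\nu\|\leq Ct^2$;
\item $\EE|\Sigma|^2\leq Ct$ and $\EE|X-q-\Sigma|^2\leq C(t^2+\sqrt\eta)$;
\item for every bounded bilinear form $F$ on $\HH$,
$$\Big|\EE F(\Sigma,\Sigma)-t\int F\big((1-\Lambda)x',(1-\Lambda)x'\big)\,d\nu\Big|\leq C\sqrt\eta\,\|F\|.$$
\end{enumerate}
\end{proposition}

\begin{proof} Put $\alpha_s=qx_sq$, $\beta_s=qx_s(1-q)$ and $\gamma_s=(1-q)x_sq$. By \eqref{eq squares},
\begin{equation}\label{eq row bound}
\int\big((\alpha-q)(\alpha-q)^*+\beta\beta^*\big)\,d\nu\leq C,\qquad\int\big((\alpha-q)^*(\alpha-q)+\gamma^*\gamma\big)\,d\nu\leq C.
\end{equation}
Apply Lemma \ref{l splitting} to $(\beta_s)$ to get $\omega_1$, $(b_s)$ and $(\epsilon_s)$. Apply it to $(\gamma_s^*)$ to get $\omega_2$ and a family which we write as $(c_s^*)$. Set $\omega=\omega_1+\omega_2$, and let $\Lambda$ be $0$ on $qMq$, $\Lambda_{\omega_1}$ on $E$, and $v\mapsto(\Lambda_{\omega_2}v^*)^*$ on $E^*$. By \eqref{eq G},
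$$\|\Lambda_{\omega_1}(qx(1-q))\|\leq|qxp|_{\omega_1}+\|qxe\|_f\leq\|x\|\,\omega_1(p)^{1/2}+f(xex^*)^{1/2}.$$
The same estimate holds for $x^*$ and $\omega_2$, and $(a)$ follows. The elements $y_s=\alpha_s-q+b_s+c_s$ satisfy
\begin{equation}\label{eq y}
\int|y-(1-\Lambda)x'|^2d\nu\leq4\eta,\qquad\int|y|^2d\nu\leq C.
\end{equation}

\emph{Step 1: the random sum.} Add an index $*$ to the family, with $x_*=q$, $b_*=c_*=0$ and $\epsilon_*=0$. Choose an integer $n$ larger than the total mass of $\nu$ and such that $|\int y\,d\nu|^2\leq n\eta$. Let $s_1,\dots,s_n$ be independent random indices, each equal to $s$ with probability $t\nu(\{s\})/n$, and equal to $*$ otherwise. We write $\alpha_i$ for $\alpha_{s_i}$, and similarly for the other families. A function of $s_i$ which vanishes at $*$ has expectation $t/n$ times its integral. Define
$$\Sigma=\sum_{i=1}^n(y_i-\EE y_i).$$
Then $\EE|\Sigma|^2\leq t\int|y|^2d\nu\leq Ct$, and
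$$\EE F(\Sigma,\Sigma)=t\int F(y,y)\,d\nu-\frac{t^2}{n}F\Big(\int y\,d\nu,\int y\,d\nu\Big).$$
Together with \eqref{eq y}, this proves $(d)$.\smallskip

\emph{Step 2: the diagonal corner.} Let $a_1=q$, $a_i=\alpha_1\cdots\alpha_{i-1}$, $a=\alpha_1\cdots\alpha_n$ and $u_i=a_i-q$. With $m=\int(\alpha-q)\,d\nu$ we have $\|m\|\leq C$ and $\EE a_i=(q+tm/n)^{i-1}$ for $2\leq i\leq n+1$, where $a_{n+1}=a$. Hence
\begin{equation}\label{eq mean}
\|\EE u_i\|\leq Ct,\qquad\|\EE a-q-tm\|\leq Ct^2.
\end{equation}
Since $u_iu_i^*\leq-2\re u_i$, we get $\EE\|u_i\|_f^2\leq Ct$. Put $v_i=\alpha_i-\EE\alpha_i$. By \eqref{eq row bound}, $\EE v_iv_i^*$ and $\EE\beta_i\beta_i^*$ have norm at most $Ct/n$. As $u_i$ is independent of $s_i$, it follows that
\begin{equation}\label{eq uv}
\EE\|u_iv_i\|_f^2\leq Ct^2/n,\qquad\EE\|u_i\beta_i\|_f^2\leq Ct^2/n.
\end{equation}
Telescoping gives $a-q-\sum_iv_i=\sum_iu_iv_i+\frac tn\sum_ia_im$. The terms $u_iv_i$ are martingale differences, and the last summand has norm at most $Ct$. Therefore
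\begin{equation}\label{eq alpha}
\EE\Big\|a-q-\sum_iv_i\Big\|_f^2\leq Ct^2.
\end{equation}

\emph{Step 3: removing the remainder.} Consider the rows
$$\widetilde\beta=(a_i\beta_i)_i,\qquad\widetilde b=(b_i)_i,\qquad d^0=(\beta_i-b_i)_i,\qquad d^1=(u_i\beta_i)_i,$$
and $d=\widetilde\beta-\widetilde b=d^0+d^1$. Since $\alpha_i\alpha_i^*+\beta_i\beta_i^*\leq q$, induction shows that
\begin{equation}\label{eq Fock}
aa^*+\widetilde\beta\widetilde\beta^*\leq q.
\end{equation}
The matrix $\Pi=\widetilde b^*(\widetilde b\,\widetilde b^*+\eta)^{-1}\widetilde b$ has entries in $(1-q)M(1-q)$, and it satisfies
$$0\leq\Pi\leq1,\qquad\Pi\leq\eta^{-1}\widetilde b^*\widetilde b,\qquad\|\widetilde b\Pi-\widetilde b\|\leq\sqrt\eta/2.$$
By \eqref{eq Fock} we have $(\widetilde\beta\Pi)^*(\widetilde\beta\Pi)\leq\Pi$, so $|\widetilde\beta\Pi|_{\omega_1}\leq\eta^{-1/2}|\widetilde b|_{\omega_1}$. Also $|\widetilde b\Pi|_{\omega_1}\leq|\widetilde b|_{\omega_1}$, because $\widetilde b\Pi$ is obtained by multiplying $\widetilde b$ on the left by a contraction. Thus $|d\Pi|_{\omega_1}\leq2\eta^{-1/2}|\widetilde b|_{\omega_1}$.\smallskip

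Put $D=\|d\Pi\|_f$ and $\widetilde\epsilon=(\sum_i\epsilon_i^2)^{1/2}$. Applying Lemma \ref{l splitting}$(c)$ to the entries of $d\Pi$, we get
$$D^2\leq f(d\Pi d^*)=f(d^0(d\Pi)^*)+f(d^1(d\Pi)^*)\leq\widetilde\epsilon\,\big(D+2\eta^{-1/2}|\widetilde b|_{\omega_1}\big)+\|d^1\|_fD.$$
Hence $D^2\leq(\widetilde\epsilon+\|d^1\|_f)^2+4\eta^{-1/2}\widetilde\epsilon\,|\widetilde b|_{\omega_1}$. Now $\EE\widetilde\epsilon^{\,2}\leq8\eta$ and $\EE|\widetilde b|_{\omega_1}^2\leq2\eta$ by Lemma \ref{l splitting}, while $\EE\|d^1\|_f^2\leq Ct^2$ by \eqref{eq uv}. Since $\widetilde\beta\Pi-\widetilde b=d\Pi+(\widetilde b\Pi-\widetilde b)$, we conclude that
\begin{equation}\label{eq Pi}
\EE\|\widetilde\beta\Pi-\widetilde b\|_f^2\leq C(t^2+\sqrt\eta).
\end{equation}

\emph{Step 4: turning the row into a sum.} Let $r$ be the row with entries $r_i=b_i-\EE b_i$, and let $\sigma=\sum_ir_i$. By the choice of $n$, $\|r-\widetilde b\|_f^2\leq\eta$. We have $\sigma\sigma^*-rr^*=z+z^*$, where $z=\sum_{i<j}r_ir_j^*$. The $r_i$ are independent and centred, so the terms of $z$ are orthogonal in mean. Moreover $\|\EE r_j^*r_j\|\leq2t\eta/n$ by Lemma \ref{l splitting}$(a)$, and $\EE\|r_i\|_f^2\leq Ct/n$ by \eqref{eq y}. Consequently,
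$$\EE\|z\|_f^2=\sum_{i<j}\EE f(r_ir_j^*r_jr_i^*)\leq C\eta.$$
Lemma \ref{l PS} provides a random contractive column $U$ with $\EE\|rU-\sigma\|_f^2\leq C\sqrt\eta$. Set $\widehat\beta=\widetilde\beta\,\Pi\,U(1-q)\in E$. By \eqref{eq Fock} and \eqref{eq Pi},
\begin{equation}\label{eq beta}
aa^*+\widehat\beta\widehat\beta^*\leq q,\qquad\EE\Big\|\widehat\beta-\sum_i(b_i-\EE b_i)\Big\|_f^2\leq C(t^2+\sqrt\eta).
\end{equation}

\emph{Step 5: completion.} We repeat Steps 2--4 for the family $(x_s^*)$, reading the indices $s_1,\dots,s_n$ in reverse order, so that $a$ is replaced with $a^*$. This gives \eqref{eq alpha} for the adjoints, and an element $\widehat\gamma\in E^*$ with
\begin{equation}\label{eq gamma}
a^*a+\widehat\gamma^*\widehat\gamma\leq q,\qquad\EE\Big\|\widehat\gamma^*-\sum_i(c_i-\EE c_i)^*\Big\|_f^2\leq C(t^2+\sqrt\eta).
\end{equation}
There are contractions $k\in E$ and $l\in E^*$ such that $\widehat\beta=(q-aa^*)^{1/2}k$ and $\widehat\gamma=l(q-a^*a)^{1/2}$. Following Parrott \cite{Par}, we put
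$$X=a+\widehat\beta+\widehat\gamma-la^*k=\begin{pmatrix}q&l\end{pmatrix}\begin{pmatrix}a&(q-aa^*)^{1/2}\\(q-a^*a)^{1/2}&-a^*\end{pmatrix}\begin{pmatrix}q\\k\end{pmatrix}.$$
The three factors are contractions, so $X\in\BB_M$. Statement $(b)$ is contained in \eqref{eq mean}. The second half of $(c)$ follows from \eqref{eq alpha}, its adjoint version, \eqref{eq beta} and \eqref{eq gamma}.
\end{proof}

\section{The Bishop--Phelps theorem for bilinear forms on C$^*$-algebras}\label{sec:4}

We first consider forms which almost attain their norm at the unit of the bidual.

\begin{proposition}\label{p key} Let $Q$ be the canonical extension of a norm-one quadratic form on $A$. Suppose that $\re Q(1)\geq1-\delta$, where $0<\delta<1$. Then there are an admissible projection $q$ and a form $R\in N(q)$ with $\|Q-R\|\leq C\delta^{1/6}$.
\end{proposition}

\begin{proof} Assume that $\operatorname{dist}(Q,N(q))>\varepsilon>0$ for every admissible $q$. It suffices to show that $\varepsilon\leq C\delta^{1/6}$. Let $\varphi$, $\xi$ and $W$ be as in \eqref{eq extension}.\smallskip

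\emph{Step 1: a sequence of compact projections.} We construct admissible projections $q_1\leq q_2\leq\dots$, starting from an arbitrary one. Given $q_n$, Lemma \ref{l separation} provides a weighted family, with measure $\nu_n$, which satisfies \eqref{eq tangent} and \eqref{eq bounds} for $q_n$. Hence there is a finite representation
\begin{equation}\label{eq representation}
\int\kappa_1x^{(q_n)}\otimes\kappa_2x^{(q_n)}\,d\nu_n=\sum_mc_{n,m}\otimes d_{n,m},\qquad\sum_m\big(\|c_{n,m}\|^2+\|d_{n,m}\|^2\big)\leq C.
\end{equation}
Let $\mathcal F_n$ be the list of all the $c_{n,m}$ and $d_{n,m}$, and define a normal positive functional of norm at most $C$ by
$$\mu_n(x)=\sum_{v\in\mathcal F_n}\varphi(vxv^*+v^*xv).$$
By Lemma \ref{l enlarge} we can choose a compact $q_{n+1}\geq q_n$ with $(\varphi+\mu_n)(1-q_{n+1})<1/n$.\smallskip

A diagonal argument gives an infinite set $I\subseteq\mathbb N$ such that $\theta_l=\lim_{n\in I}\mu_n(q_l)$ exists for every $l$. The sequence $(\theta_l)$ is non-decreasing and bounded.\smallskip

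\emph{Step 2: averaging.} Fix $0<t<1$ and $0<\eta<\delta$. Fix also an integer $k\geq2^{C/\eta}/\eta$, where $C$ is the constant of Proposition \ref{p random}. For a projection $q$ put
$$j_q(x)=(xq\xi,\overline{x^*q\xi}),\qquad V_q(x,y)=W(j_q(\kappa_1x),j_q(\kappa_2y)),\qquad Q_q(x)=V_q(x,x).$$
Then $Q_q\in\QQ$ and $\|Q-Q_q\|\leq C\varphi(1-q)^{1/2}$. We can thus choose $l_0$ so large that $q=q_{l_0}$ satisfies
$$\varphi(1-q)\leq\eta,\qquad\|Q-Q_q\|\leq\eta,\qquad\sup_l\theta_l-\theta_{l_0}<\eta.$$
For $j=1,\dots,k$ we choose successively $n_j\in I$ with
$$n_j\geq l_{j-1},\qquad1/n_j<\eta,\qquad\mu_{n_j}(q_{l_{j-1}}-q)<\eta,$$
and we put $l_j=n_j+1$. The projections $p_j=q_{l_j}-q_{l_{j-1}}\leq1-q$ are mutually orthogonal, and $e_j=1-q-p_j$ satisfies
\begin{equation}\label{eq windows}
\mu_{n_j}(e_j)=\mu_{n_j}(q_{l_{j-1}}-q)+\mu_{n_j}(1-q_{n_j+1})<2\eta.
\end{equation}

Let $(x_s)$ be the disjoint union of the families with indices $n_1,\dots,n_k$, weighted by $\nu=\frac1k\sum_j\nu_{n_j}$. Write $x'=x^{(q)}$. Since $x'=\Theta_q(x^{(q_{n_j})})$, we have $\|\int x'd\nu\|\leq2K_0$.\smallskip

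We use the notation of section \ref{sec:3} with $f=\varphi(q\cdot q)$. Since $\|j_q(x)\|=|x|$, we can regard $V_q$ as a bilinear form on $\HH$ of norm at most $2$. In particular $Q_q(x)=Q_q(q+x')$ and $Q_q(q_{n_j})=Q_q(1)=Q_q(q)$, whence
\begin{equation}\label{eq Qq}
\|Q_q\|\leq1+\eta,\qquad\re Q_q(q)\geq1-\delta-\eta.
\end{equation}
Set $L(x)=V_q(x,q)+V_q(q,x)$. The first inequality in \eqref{eq tangent}, combined with the second one for $R=Q-Q_q$, yields
\begin{equation}\label{eq gain}
\re\Big(L\Big(\int x'd\nu\Big)+\int V_q(x',x')\,d\nu\Big)>\varepsilon-\eta.
\end{equation}

The functional $L$ is small on the off-diagonal corners. Indeed, let $u$ be a contraction in $E$ or in $E^*$. Then $\|q+\zeta u\|^2\leq1+|\zeta|^2$ and $Q_q(q+\zeta u)=Q_q(q)+\zeta L(u)+\zeta^2Q_q(u)$. Choosing the argument of $\zeta$ suitably, we deduce from \eqref{eq Qq} that $|\zeta||L(u)|\leq\delta+2\eta+4|\zeta|^2$. For $|\zeta|=\sqrt\delta$ this gives
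\begin{equation}\label{eq Peirce one}
|L(u)|\leq7\sqrt\delta.
\end{equation}

\emph{Step 3: the remainder is negligible.} Let $\Lambda$, $\omega$, $X$ and $\Sigma$ be given by Proposition \ref{p random}. For $v\in M$ we have
$$f(ve_jv^*)=\|e_jv^*q\xi\|^2\leq2\varphi(ve_jv^*)+2\eta\|v\|^2,$$
and likewise for $v^*$. Therefore Proposition \ref{p random}$(a)$, \eqref{eq windows} and the orthogonality of the $p_j$ show that
\begin{equation}\label{eq Lambda small}
\frac1k\sum_{j=1}^k\sum_{v\in\mathcal F_{n_j}}|\Lambda v|^2\leq\frac Ck\sum_{j=1}^k\omega(p_j)+C\eta\leq\frac{C\|\omega\|}k+C\eta\leq C\eta.
\end{equation}

Consider the bilinear form $F(x,y)=V_q((1-\Lambda)x,(1-\Lambda)y)-V_q(x,y)$ on $M$. It satisfies $|F(x,y)|\leq C(|\Lambda x|\,\|y\|+\|x\|\,|\Lambda y|)$. It is unchanged when $\Theta_q$ is applied to its arguments. Since $\Lambda$ commutes with $\kappa_1$ and $\kappa_2$, we also have $F(x,y)=F(\kappa_1x,\kappa_2y)$. Hence \eqref{eq representation}, \eqref{eq Lambda small} and the Cauchy--Schwarz inequality give
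$$\Big|\int F(x',x')\,d\nu\Big|=\Big|\frac1k\sum_{j=1}^k\sum_mF(c_{n_j,m},d_{n_j,m})\Big|\leq C\sqrt\eta.$$
Combining this with Proposition \ref{p random}$(c)$ and $(d)$, we obtain
\begin{equation}\label{eq second order}
\Big|\EE V_q(X-q,X-q)-t\int V_q(x',x')\,d\nu\Big|\leq C(t^{3/2}+\eta^{1/4}).
\end{equation}

\emph{Step 4: conclusion.} By Proposition \ref{p random}$(b)$, and by \eqref{eq Peirce one} applied to the off-diagonal corners of $X$ and of $\int x'd\nu$,
\begin{equation}\label{eq first order}
\Big|\EE L(X-q)-tL\Big(\int x'd\nu\Big)\Big|\leq C(t^2+\sqrt\delta).
\end{equation}
Now $Q_q(X)=Q_q(q)+L(X-q)+V_q(X-q,X-q)$, and $X$ is a contraction. Taking expectations and using \eqref{eq Qq}, \eqref{eq gain}, \eqref{eq second order} and \eqref{eq first order}, we get
$$1+\eta\geq\re\EE Q_q(X)\geq1-\delta-\eta+t(\varepsilon-\eta)-C(t^{3/2}+\sqrt\delta+\eta^{1/4}).$$
Letting $\eta\to0$, we arrive at $\varepsilon\leq C(\sqrt t+\sqrt\delta/t)$. The choice $t=\delta^{1/3}$ ends the proof.
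\end{proof}

Our main result follows.

\begin{theorem}\label{t main} Let $A_1$, $A_2$ and $A$ be arbitrary C$^*$-algebras.
\begin{enumerate}[$(a)$]
\item The norm attaining bilinear forms are dense in the space of all bounded bilinear forms on $A_1\times A_2$.
\item The norm attaining $2$-homogeneous polynomials are dense in the space of all continuous $2$-homogeneous polynomials on $A$.
\end{enumerate}
\end{theorem}

\begin{proof} We may assume that the algebras are non-zero. We work in case (B), with $A=A_1\oplus A_2$, for $(a)$, and in case (P) for $(b)$. Let $Q$ be a norm-one quadratic form on $A$, extended canonically to $M$, and let $0<\delta<1$. Pick $x\in A$ with $\|x\|<1$ and $|Q(x)|>1-\delta$. The M\"obius function
$$\zeta\mapsto(1-xx^*)^{-1/2}(\zeta1+x)(1+\zeta x^*)^{-1}(1-x^*x)^{1/2}\in A+\mathbb C1$$
is holomorphic near the closed unit disc, equals $x$ at $0$, and takes unitary values on the unit circle \cite{Har}. By the maximum modulus principle there is a unitary $u\in A+\mathbb C1$ with $|Q(u)|>1-\delta$. Multiplying $u$ by a unimodular scalar, we may assume that $Q(u)>1-\delta$.\smallskip

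Left multiplication by $u$ is a surjective isometry of $A$, and it is strong$^*$ continuous on $M$. Thus $Q(u\,\cdot)$ is the canonical extension of a norm-one quadratic form on $A$. Proposition \ref{p key} and Lemma \ref{l transfer} give a norm attaining quadratic form $R$ on $A$ with $\|Q(u\,\cdot)-R\|\leq C\delta^{1/6}$. The form $R(u^*\cdot)$ attains its norm and lies within $C\delta^{1/6}$ of $Q$.
\end{proof}

The passage to preduals only needs the decomposition of a functional into its normal and singular parts.

\begin{corollary}\label{c predual} Let $A$ be a C$^*$-algebra and let $N$ be a von Neumann algebra. Then every bounded linear operator $T:A\to N_*$ is a norm limit of norm attaining operators from $A$ into $N_*$.
\end{corollary}

\begin{proof} Let $\|T\|=1$ and $0<\varepsilon<1/2$. By Theorem \ref{t main} there are $S:A\to N^*$, $a\in\BB_A$ and $b\in\BB_N$ with $\|S-T\|<\varepsilon$ and $S(a)(b)=\|S\|$. The space $N^*$ is the $\ell_1$-sum of $N_*$ and the space of singular functionals. Write $S=S_n+S_s$ accordingly. Then $S_s(a)(b)=\|S_s(a)\|<\varepsilon$ and $S_n(a)\neq0$. The operator
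$$S'(x)=S_n(x)+S_s(x)(b)\,\frac{S_n(a)}{\|S_n(a)\|}$$
takes values in $N_*$. It satisfies $\|S'\|\leq\|S\|=\|S'(a)\|$ and $\|S'-T\|\leq\|S-T\|$.
\end{proof}

Recall that a pair of Banach spaces has the \emph{Bishop--Phelps--Bollob\'as property for bilinear forms} if for every $\varepsilon>0$ there is $\delta>0$ with the following property. Whenever $V$, $a$ and $b$ have norm one and $|V(a,b)|>1-\delta$, some form within $\varepsilon$ of $V$ attains its norm at a pair $(a',b')$ with $\|a'-a\|,\|b'-b\|\leq\varepsilon$. We finish by showing that Theorem \ref{t main} cannot be improved in this direction.

\begin{proposition}\label{p BPB} The pair $(c_0(M_2),c_0)$ fails the Bishop--Phelps--Bollob\'as property for bilinear forms.
\end{proposition}

\begin{proof} Let $\Omega=\{\pm1\}^n\times\{\pm1\}^n$, with the uniform probability and coordinates $\sigma_s,\tau_s$. We regard $C(\Omega,M_2)$ and $\ell_\infty^{2n}$ as direct summands of $c_0(M_2)$ and $c_0$. Let $g$ be the arithmetic mean on $\ell_\infty^{2n}$, and put $h_s=e_{2s-1}-e_{2s}$ and $y_s=\sqrt n\,g(yh_s)$ for $1\leq s\leq n$. If $\|y\|\leq1$, then $|y_s|\leq n^{-1/2}$, and $\rho^2:=\sum_s|y_s|^2\leq1-|g(y)|^2$ by Bessel's inequality. With $c=0.52$, define
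$$V(x,y)=\EE\Big(x_{11}\,g(y)+c\,x_{12}\sum_s\sigma_sy_s+c\,x_{21}\sum_s\tau_sy_s\Big).$$
Then $V(e_{11},1)=1$. A centred Gaussian vector $G$ in the plane satisfies $\EE|G|\leq\frac{\sqrt\pi}2(\EE|G|^2)^{1/2}$. So Lindeberg's central limit theorem gives $\EE|\sum_s\sigma_sy_s|\leq0.9\rho+o(1)$ as $n\to\infty$, uniformly in $\|y\|\leq1$. The trace norm of $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&0\end{smallmatrix}\right)$ is $(|\alpha|^2+(|\beta|+|\gamma|)^2)^{1/2}$. By Jensen's inequality and independence,
$$\|V(\cdot,y)\|^2\leq|g(y)|^2+2c^2(1+0.81)\rho^2+o(1)\leq1+o(1).$$
Thus $\|V\|\to1$. If the property holds, then for each small $\varepsilon>0$ and all large $n$ there is a form $S$ with $\|S-V\|\leq\varepsilon$ which attains its norm at a pair $(a',b')$ within $\varepsilon$ of $(e_{11},1)$. By the maximum modulus principle we may discard the components of $a'$ and $b'$ outside the two summands, and we restrict $S$ to these summands.\smallskip

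The singular value decomposition gives $a'=U\operatorname{diag}(\lambda_1,\lambda_2)U'$, where $U,U'$ are unitaries within $C\varepsilon$ of the identity, $0\leq\lambda_1\leq1$ and $|\lambda_2|\leq\varepsilon$. Likewise $b'=v|b'|$ with $v$ unitary and $\|v-1\|\leq2\varepsilon$. We replace $S$ with $\lambda S(U\cdot U',v\,\cdot)$ for a suitable unimodular scalar $\lambda$. Then $\|S-V\|\leq C\varepsilon$, and $S(\operatorname{diag}(\lambda_1,\lambda_2),|b'|)=\|S\|$. The maximum modulus principle, applied to
$$\zeta\mapsto S\big(\operatorname{diag}(\lambda_1+\zeta(1-\lambda_1),(1-\zeta)\lambda_2),\,|b'|+\zeta(1-|b'|)\big),$$
shows that $S(e_{11},1)=\|S\|$. For $w$ in the unit ball of $C(\Omega)$ and $|\zeta|\leq1$ we now have $\|S(e_{11}+\zeta we_{22},\cdot)\|\leq\|S(e_{11},\cdot)\|$ in $\ell_1^{2n}$. Averaging over $|\zeta|=1$ in each coordinate, we see that $S(we_{22},\cdot)=0$.\smallskip

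Put $u_s=\sigma_se_{12}+\tau_se_{21}$. For $\theta\in\mathbb R$ and $|\zeta|=1$, evaluate $S$ at the unitaries
$$\cos\theta\,(e_{11}-\zeta^2\sigma_s\tau_se_{22})+\zeta\sin\theta\,u_s\qquad\hbox{and}\qquad\exp(i\theta\sqrt n\,h_s).$$
The real part of the result is at most $\|S\|$. Averaging over $\pm\theta$ and comparing the terms of order $\theta^2$, we get
$$2\sqrt n\,|S(u_s,h_s)|\leq\|S\|+n\re S(e_{11},h_s^2).$$
Since $\sum_sh_s^2=1$, it follows that $\sum_s|S(u_s,h_s)|\leq\sqrt n\,\|S\|$. On the other hand, $V(u_s,h_s)=2c/\sqrt n$. As the $u_s$ are unitaries, Theorem \ref{t Haagerup} and the Cauchy--Schwarz inequality give $\sum_s|(S-V)(u_s,h_s)|\leq2\sqrt n\,\|S-V\|$. Therefore $1.04=2c\leq\|V\|+C\varepsilon$, which is impossible for small $\varepsilon$ and large $n$.
\end{proof}

\begin{remark}{\rm The last proof shows that a form which almost attains its norm at a compact projection need not be close to one attaining its norm there. This is why the projection in Proposition \ref{p key} has to be allowed to grow. Two related questions are not answered here. The sufficient condition in \cite{APV} also yields the approximation of weakly compact operators into arbitrary Banach spaces by norm attaining ones, and we do not know whether this holds for every C$^*$-algebra. Nor do we know whether Theorem \ref{t main} holds for all JB$^*$-triples, since Proposition \ref{p random} uses the associative product.}
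\end{remark}

\end{document}
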